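\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{High Contrast Transmission Resonances\\ as Zeros of a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Li and Sini proved that the resonances of a high-contrast acoustic inclusion near the real axis are small shifts of its Neumann eigenfrequencies. They bounded the number of these resonances and computed the shifts. We give a short, self-contained proof of their theorem, valid for Lipschitz inclusions. It uses neither layer potentials nor Gohberg--Sigal theory. In a bounded frequency window, the resonances are exactly the zeros of one finite determinant. Hurwitz's theorem, applied to this determinant at three scales, gives the following.
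\begin{enumerate}
\item At scale $1$: the existence of the resonances, the bound on their number and the resonance-free region.
\item At scale $\sqrt\tau$, where $\tau$ is the contrast parameter: the two Minnaert resonances.
\item At scale $\tau$: the shifts of the Fabry-P\'erot resonances.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain with connected exterior $\R^3\setminus\overline\Omega$. Fix positive constants $\rho_0,\rho_1,k_0,k_1$. For $\tau>0$, the density and the bulk modulus of the medium are
\[
(\rho_\tau,k_\tau):=\begin{cases}(\rho_0,k_0)&\text{in }\R^3\setminus\Omega,\\ (\tau\rho_1,\tau k_1)&\text{in }\Omega,\end{cases}
\]
and the wave speeds are $c_j:=\sqrt{k_j/\rho_j}$, $j=0,1$. The Hamiltonian
\[
H_\tau u:=-k_\tau\nabla\cdot\rho_\tau^{-1}\nabla u,\qquad
D(H_\tau):=\{u\in H^1(\R^3):\nabla\cdot\rho_\tau^{-1}\nabla u\in L^2(\R^3)\},
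\]
is self-adjoint and nonnegative in $L^2(\R^3,k_\tau^{-1}dx)$. Its resolvent $R_{H_\tau}(z):=(H_\tau-z^2)^{-1}$ continues meromorphically from $\im z>0$ to $\CC$ as a map from $L^2_{\rm comp}(\R^3)$ to $L^2_{\rm loc}(\R^3)$, see \cite[Theorem 4.4]{DZ}. The poles of the continuation are the scattering resonances.

For fixed $\tau$, the distribution of these poles at high frequency depends on the geometry and on the ratio of the wave speeds, see \cite{CPV,MS,PV}. We consider bounded frequencies and $\tau\to0$, which models a gas bubble in a liquid. The low-frequency resonance of a bubble goes back to Minnaert \cite{Mi}. It was analyzed for general shapes in \cite{AFGLZ} and identified as a pole of the resolvent in \cite{LS24}.

Li and Sini \cite{LS} then described all the resonances near a bounded real interval, for $\partial\Omega$ of class $C^{1,1}$. Their main result \cite[Theorems 3.1 and 4.1]{LS} says that these resonances cluster at the real points $z_0$ for which $z_0^2/c_1^2$ is a Neumann eigenvalue of $\Omega$. The cluster at $0$ consists of the two Minnaert resonances. The cluster at $z_0\ne0$ is nonempty, and its size is at most the multiplicity of the eigenvalue. Its members, the Fabry-P\'erot resonances, are determined to first order in $\tau$ by the eigenvalues of an explicit matrix $\mathcal M(z_0)$.

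The proof in \cite{LS} has two parts. The count comes from Gohberg--Sigal theory for a $2\times2$ system of volume and boundary integral operators. It requires the partial multiplicities of the limiting system and a separate argument at interior Dirichlet eigenvalues. The link with the poles of the resolvent and the Minnaert pair are taken from \cite{LS24}. The shifts come from a second, variational, formulation.

Several later works treat the same phenomenon. Ammari, Li, Liu, Shao and Uhlmann \cite{ALLSU} consider systems of smooth resonators, at nonzero frequencies where the single-layer operators are invertible. They combine Gohberg--Sigal theory, a pole-pencil decomposition and a Lyapunov--Schmidt reduction. Mantile and Posilicano \cite{MP}, in a regime of shrinking inclusions, apply the implicit function theorem to a $2\times2$ integral system at simple Neumann eigenvalues, with a further reduction at zero. For the Lam\'e system, Li and Sini \cite{LS26} pass to an interior problem through the exterior Dirichlet-to-Neumann map and reduce it near each eigenfrequency.
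\bigskip

This paper gives a shorter proof of the theorem of \cite{LS}, based on three observations.
\begin{enumerate}
\item One volume operator suffices. The free resolvent restricted to $\Omega$ is an isomorphism from the dual of $H^1(\Omega)$ onto $H^1(\Omega)$ at every real frequency, including zero and the interior Dirichlet frequencies (Lemma \ref{le:G}). Applying its inverse to the Lippmann--Schwinger equation yields the Neumann operator plus a bounded term of size $\tau$. The same computation identifies the poles of the resolvent (Lemma \ref{le:poles}).

\item One reduction suffices. We keep all the Neumann modes below a cutoff and eliminate the others by coercivity. What remains is an almost diagonal matrix, valid in the whole frequency window (Lemma \ref{le:det}). Existence, counting and the resonance-free region are then read off from a scalar function that converges to an explicit polynomial (Theorem \ref{th:count}).

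\item The asymptotics need no further analysis of operators. They follow on rescaling the frequency and dividing the resonant rows of the matrix by the contrast (Lemma \ref{le:limits}, Theorems \ref{th:FP} and \ref{th:M}). Multiple eigenvalues cause no additional work.
\end{enumerate}

The individual tools are known. Lemma \ref{le:G} adapts an argument of Caetano, Chandler-Wilde, Claeys, Gibbs, Hewett and Moiola for sound-soft scattering by compact sets \cite[Section 3.1]{CCCGHM}. The Lippmann--Schwinger equation in $H^1(\Omega)$ is studied by Costabel \cite{Co}. The interior operator that we obtain is, up to sign, that of the variational form in \cite[Section 4.1]{LS}; this formulation was used for the Minnaert resonance by Feppon and Ammari \cite{FA}. The use of Rellich's lemma for the sign of the shifts also follows \cite{LS}. The Schur complement is classical, and so is the scaling of rows in a determinant, see the account of Lidskii's method in \cite{MBO}. In one dimension, Fabry-P\'erot resonances have been counted as zeros of a scalar function in \cite{ALLS}. Our contribution is to combine these tools so that a single determinant yields the whole theorem. The resolvent, scattered-field and time-domain expansions of \cite{LS} are separate results and are not discussed here.

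Section \ref{sec:2} fixes the notation and reduces the resonance problem to $\Omega$. Section \ref{sec:3} constructs the determinant and counts the resonances, and section \ref{sec:4} derives their asymptotics. Appendix \ref{sec:A} states the theorems of Rellich and Hurwitz and shows that the connectedness of the exterior cannot be dropped.

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

Let $X:=H^1(\Omega)$, and let $X^*$ be the space of bounded antilinear functionals on $X$. The pairing $\langle f,v\rangle$ extends $\int_\Omega f\overline v$, and $L^2(\Omega)$ is dense in $X^*$. We write $r$ for restriction to $\Omega$. For $f\in X^*$, the functional $r^*f:v\mapsto\langle f,rv\rangle$ belongs to $H^{-1}(\R^3)$ and is supported in $\overline\Omega$. Since $\Omega$ is Lipschitz, $r$ maps $H^1(\R^3)$ onto $X$. Hence, for some $c>0$,
\begin{equation}\label{eq:ext}
\|r^*f\|_{H^{-1}(\R^3)}\ge c\|f\|_{X^*},\qquad f\in X^*.
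\end{equation}

Let $0=\mu_1<\mu_2\le\cdots\to\infty$ be the Neumann eigenvalues of $\Omega$, and let $e_1=|\Omega|^{-1/2},e_2,\ldots$ be an orthonormal basis of $L^2(\Omega)$ of corresponding eigenfunctions. Thus
\begin{equation}\label{eq:neu}
\int_\Omega\nabla e_j\cdot\nabla\overline v=\mu_j\int_\Omega e_j\overline v,\qquad v\in X.
\end{equation}
Set $\Lambda_N:=\{\pm c_1\sqrt{\mu_j}:j\ge1\}$. For $z_0\in\Lambda_N$, let
\[
J(z_0):=\{j:\mu_j=z_0^2/c_1^2\},\qquad n(z_0):=\#J(z_0).
\]
The open disc with center $z_0$ and radius $\delta$ is denoted by $B_\delta(z_0)$.

For $z\in\CC$, let $R_z$ be convolution with $\Phi_z(x):=e^{iz|x|/c_0}/(4\pi|x|)$. Then $(-\Delta-z^2/c_0^2)R_zg=g$ for compactly supported $g$. For $\im z>0$, $R_z$ is the inverse of $-\Delta-z^2/c_0^2:H^1(\R^3)\to H^{-1}(\R^3)$. In particular, $R_{ic_0}=(1-\Delta)^{-1}$. The series
\[
\Phi_z(x)-\Phi_{ic_0}(x)=\sum_{m\ge1}\frac{(iz/c_0)^m-(-1)^m}{4\pi\,m!}\,|x|^{m-1}
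\]
converges in $W^{3,1}_{\rm loc}(\R^3)$, locally uniformly in $z$, since the derivatives of order at most three are no more singular than $|x|^{-2}$. By Young's inequality,
\begin{equation}\label{eq:smooth}
R_z-R_{ic_0}:H^{-1}_{\rm comp}(\R^3)\to H^2_{\rm loc}(\R^3)\quad\text{is continuous and entire in }z.
\end{equation}
We can therefore define entire families of bounded operators $G(z):X^*\to X$ and $A_0(z),A_1(z):X\to X^*$ by
\[
G(z):=rR_zr^*,\qquad
\langle A_j(z)u,v\rangle:=\int_\Omega\Big(\nabla u\cdot\nabla\overline v-\frac{z^2}{c_j^2}\,u\overline v\Big).
\]
Throughout, we use the small parameter
\[
\eta:=\tau\rho_1/\rho_0 .
\]

\subsection{Scattering resonances}

In this subsection we invert $G(z)$ near the real axis and use the inverse to locate the poles of $R_{H_\tau}$.

\begin{lemma}\label{le:G}
Let $z\in\R$.
\begin{enumerate}[(a)]
\item Let $f\in X^*$ and $w:=R_zr^*f$. If $z=0$, then $\langle f,G(0)f\rangle=\int_{\R^3}|\nabla w|^2$. If $z\ne0$, then $z\im\langle f,G(z)f\rangle\le0$, with equality only if $w=0$ in $\R^3\setminus\overline\Omega$.
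\item The operator $G(z)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\kappa:=z/c_0$. The function $w\in H^1_{\rm loc}(\R^3)$ solves $(-\Delta-\kappa^2)w=r^*f$. By the form of $\Phi_z$, it is real-analytic outside $\overline\Omega$ and satisfies $w=O(|x|^{-1})$ and $\partial_{|x|}w-i\kappa w=O(|x|^{-2})$ at infinity. Green's formula in a large ball gives
\[
\langle f,G(z)f\rangle=\int_{|x|<t}\big(|\nabla w|^2-\kappa^2|w|^2\big)-i\kappa\int_{|x|=t}|w|^2+O(t^{-1}),\qquad t\to\infty.
\]
This proves the identity for $z=0$ and the inequality for $z\ne0$. In the case of equality, $\int_{|x|=t}|w|^2\to0$. By Rellich's lemma (Theorem \ref{th:R}), $w$ vanishes outside a ball. By analyticity, it vanishes in the connected set $\R^3\setminus\overline\Omega$.

(b) We have $\langle f,G(ic_0)f\rangle=\|r^*f\|^2_{H^{-1}(\R^3)}$, so $G(ic_0)$ is invertible by \eqref{eq:ext} and the Lax--Milgram lemma. By \eqref{eq:smooth}, $G(z)-G(ic_0)$ is compact. It thus suffices to show that $G(z)$ is injective. If $G(z)f=0$, then $w=0$ in $\Omega$, and (a) shows that $w=0$ almost everywhere in $\R^3$. Hence $r^*f=0$, and $f=0$ by \eqref{eq:ext}.
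\end{proof}

Fix $L>0$. Since invertibility is an open condition, there is $h>0$ such that $G(z)$ is invertible on the closure of the rectangle
\[
U:=\{z\in\CC:|\re z|<L,\ |\im z|<h\}.
\]
For $z\in U$, define operators from $X$ to $X^*$ by
\begin{equation}\label{eq:T}
E(z):=G(z)^{-1}-A_0(z),\qquad T_\eta(z):=A_1(z)+\eta E(z).
\end{equation}
The family $E$ is holomorphic and bounded in $U$. Neither $U$ nor $E$ depends on $\tau$.

\begin{lemma}\label{le:poles}
Fix $\tau>0$. Suppose that $T_\eta$ is invertible outside a discrete subset of $U$ and that its inverse is meromorphic in $U$. Then the resonances of $H_\tau$ in $U$ are exactly the points where $T_\eta$ is not invertible.
\end{lemma}

\begin{proof}
Let $z\in U$ be such that $\im z>0$ and $T_\eta(z)$ is invertible. Given $f\in L^2_{\rm comp}(\R^3)$, put $u:=R_{H_\tau}(z)f$ and $g:=\rho_0f/k_\tau$. After multiplication by $\rho_0/k_\tau$, the equation $(H_\tau-z^2)u=f$ reads
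\[
(-\Delta-z^2/c_0^2)u+r^*Wru=g,\qquad W:=\eta^{-1}A_1(z)-A_0(z).
\]
Thus $u=R_zg-R_zr^*Wru$. Apply $G(z)^{-1}r$ to this identity. Since $G(z)^{-1}+W=\eta^{-1}T_\eta(z)$, we get $T_\eta(z)ru=\eta\,G(z)^{-1}rR_zg$. If $f$ vanishes outside $\Omega$, the right-hand side equals $\eta g=c_1^{-2}f$. Therefore
\begin{align}
R_{H_\tau}(z)f&=R_zg-\eta\,R_zr^*W\,T_\eta(z)^{-1}G(z)^{-1}rR_zg,&&f\in L^2_{\rm comp}(\R^3),\label{eq:res1}\\
T_\eta(z)^{-1}f&=c_1^2\,rR_{H_\tau}(z)r^*f,&&f\in L^2(\Omega).\label{eq:res2}
\end{align}
Both identities extend to $U$ by meromorphic continuation.

If $T_\eta(z_*)$ is invertible, \eqref{eq:res1} shows that $z_*$ is not a resonance. Conversely, suppose that $z_*\in U$ is not a resonance. By \eqref{eq:res2}, the coefficients of the principal part of $T_\eta^{-1}$ at $z_*$ vanish on $L^2(\Omega)$, and hence on $X^*$. So $T_\eta^{-1}$ is holomorphic at $z_*$, and $T_\eta(z_*)$ is invertible by continuity.
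\end{proof}

The asymptotics will involve the matrices and the constant
\begin{equation}\label{eq:M}
\mathcal M(z_0):=\big(\langle E(z_0)e_j,e_l\rangle\big)_{j,l\in J(z_0)}\quad(z_0\in\Lambda_N),\qquad
\mathcal C_\Omega:=\langle G(0)^{-1}1,1\rangle.
\end{equation}
By Lemma \ref{le:G}(a), $\mathcal C_\Omega=\int_{\R^3}|\nabla w|^2$, where $w$ equals $1$ in $\Omega$, is harmonic outside $\overline\Omega$ and tends to $0$ at infinity. Thus $\mathcal C_\Omega$ is the capacitance of $\Omega$, and it is positive. Since $A_0(0)1=0$, we have $\mathcal M(0)=\mathcal C_\Omega/|\Omega|$. The Minnaert frequency is
\[
\omega_M:=c_1\sqrt{\frac{\eta\,\mathcal C_\Omega}{|\Omega|}}=\sqrt{\frac{\mathcal C_\Omega k_1\tau}{|\Omega|\rho_0}}.
\]

\begin{remark}
The matrix $\mathcal M(z_0)$ is the one in \cite[Theorem 4.1]{LS}. Indeed, let $z$ be real and $u\in X$. The function $w:=R_zr^*G(z)^{-1}u$ equals $u$ in $\Omega$. Outside, it is the outgoing solution of the Helmholtz equation with the trace $\gamma u$ as Dirichlet data. Test $(-\Delta-z^2/c_0^2)w=r^*G(z)^{-1}u$ with a compactly supported $v\in H^1(\R^3)$ and subtract the integral over $\Omega$. This gives
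\[
\langle E(z)u,rv\rangle=\int_{\R^3\setminus\overline\Omega}\Big(\nabla w\cdot\nabla\overline v-\frac{z^2}{c_0^2}w\overline v\Big)=-\langle D_N(z/c_0)\gamma u,\gamma v\rangle_{\partial\Omega},
\]
where $D_N$ is the exterior Dirichlet-to-Neumann map, with the normal pointing out of $\Omega$. The proofs below do not use this formula.
\end{remark}

\section{Existence and number of Fabry-P\'erot resonances}\label{sec:3}

We now replace $T_\eta$ by a finite matrix. Choose an integer $p$ such that
\begin{equation}\label{eq:cut}
\mu_{p+1}\ge1+2|z|^2/c_1^2\qquad\text{for all }z\in U.
\end{equation}
In particular, $J(z_0)\subset\{1,\ldots,p\}$ for every $z_0\in\Lambda_N\cap U$.

\begin{lemma}\label{le:det}
For all small $\eta>0$ there is a $p\times p$ matrix $S_\eta(z)$, holomorphic in $U$, with the following properties.
\begin{enumerate}[(a)]
\item Uniformly in $U$,
\begin{equation}\label{eq:S}
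S_\eta(z)=\diag\big(\mu_j-z^2/c_1^2\big)_{j\le p}+\eta\big(\langle E(z)e_j,e_l\rangle\big)_{j,l\le p}+O(\eta^2).
\end{equation}
\item The resonances of $H_\tau$ in $U$ are exactly the zeros of $d_\eta:=\det S_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $X=X_1\oplus X_2$, where $X_1$ is spanned by $e_1,\ldots,e_p$ and $X_2$ consists of the elements of $X$ that are $L^2$-orthogonal to $X_1$. Let $T_{ab}:X_b\to X_a^*$, $a,b\in\{1,2\}$, be the blocks of $T_\eta(z)$. By \eqref{eq:neu}, $A_1(z)$ is block diagonal, so $T_{12}$ and $T_{21}$ are $O(\eta)$. For $u\in X_2$ we have $\|\nabla u\|_{L^2}^2\ge\mu_{p+1}\|u\|_{L^2}^2$, and \eqref{eq:cut} gives
\[
\re\langle A_1(z)u,u\rangle\ge\|\nabla u\|_{L^2}^2-\frac{\mu_{p+1}-1}{2}\|u\|_{L^2}^2\ge\frac12\|u\|_X^2 .
\]
If $\eta\sup_U\|E\|\le1/4$, the Lax--Milgram lemma shows that $T_{22}$ is invertible throughout $U$, with $\|T_{22}^{-1}\|\le4$. The Schur complement
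\[
\Sigma:=T_{11}-T_{12}T_{22}^{-1}T_{21}=T_{11}+O(\eta^2)
\]
is then holomorphic in $U$, and $S_\eta:=(\langle\Sigma e_j,e_l\rangle)_{j,l\le p}$ satisfies \eqref{eq:S}.

(b) The factorization
\[
T_\eta=\begin{bmatrix}\mathbb I&T_{12}T_{22}^{-1}\\0&\mathbb I\end{bmatrix}
\begin{bmatrix}\Sigma&0\\0&T_{22}\end{bmatrix}
\begin{bmatrix}\mathbb I&0\\T_{22}^{-1}T_{21}&\mathbb I\end{bmatrix}
\]
shows that $T_\eta(z)$ is invertible if and only if $d_\eta(z)\ne0$. By \eqref{eq:S}, $d_\eta\not\equiv0$ for small $\eta$. The factorization and Cramer's rule then show that $T_\eta^{-1}$ is meromorphic in $U$, so Lemma \ref{le:poles} applies.
\end{proof}

The next lemma gives the limit of $d_\eta$ at each of the three scales. For $z_0\in\Lambda_N\cap U$, put
\[
\alpha(z_0):=\prod_{j\le p,\ j\notin J(z_0)}\big(\mu_j-z_0^2/c_1^2\big)\ne0 .
\]

\begin{lemma}\label{le:limits}
Let $z_0\in\Lambda_N\cap U$, $z_0\neq0$. As $\eta\to0$, uniformly for $z\in U$ and for $\zeta$ in bounded subsets of $\CC$,
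\begin{align}
d_\eta(z)&=\prod_{j\le p}\big(\mu_j-z^2/c_1^2\big)+O(\eta),\label{eq:lim1}\\
\eta^{-1}d_\eta\big(c_1\sqrt\eta\,\zeta\big)&=\alpha(0)\big(\mathcal C_\Omega/|\Omega|-\zeta^2\big)+O(\sqrt\eta),\label{eq:lim2}\\
\eta^{-n(z_0)}d_\eta\Big(z_0+\frac{\eta c_1^2}{2z_0}\zeta\Big)&=\alpha(z_0)\det\big(\mathcal M(z_0)-\zeta\mathbb I\big)+O(\eta).\label{eq:lim3}
\end{align}
The first two formulas hold whether or not $U$ contains such a point $z_0$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:lim1} is immediate from \eqref{eq:S}.

For \eqref{eq:lim3}, let $z=z_0+\eta c_1^2\zeta/(2z_0)$. Then $E(z)=E(z_0)+O(\eta)$, and $\mu_j-z^2/c_1^2=-\eta\zeta+O(\eta^2)$ for $j\in J(z_0)$. List the indices in $J(z_0)$ first, and divide the corresponding rows of $S_\eta(z)$ by $\eta$. By \eqref{eq:S}, the result is
\[
\begin{bmatrix}\mathcal M(z_0)-\zeta\mathbb I&*\\0&\diag(\mu_j-z_0^2/c_1^2)_{j\le p,\ j\notin J(z_0)}\end{bmatrix}+O(\eta),
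\]
where $*$ is a constant block. Taking the determinant gives \eqref{eq:lim3}.

For \eqref{eq:lim2}, let $z=c_1\sqrt\eta\,\zeta$. Then $E(z)=E(0)+O(\sqrt\eta)$ and $\mu_1-z^2/c_1^2=-\eta\zeta^2$. Divide the first row by $\eta$. Up to $O(\sqrt\eta)$, the result is upper triangular with diagonal entries $\mathcal M(0)-\zeta^2,\mu_2,\ldots,\mu_p$.
\end{proof}

We can now prove \cite[Theorem 3.1]{LS}.

\begin{theorem}\label{th:count}
Let $I\subset\R$ be a bounded interval. There is $\delta_I>0$, independent of $\tau$, such that for every $\delta\in(0,\delta_I]$ the following statements hold for all sufficiently small $\tau>0$.
\begin{enumerate}[(a)]
\item For each $z_0\in\Lambda_N\cap\overline I$, the disc $B_\delta(z_0)$ contains a resonance of $H_\tau$. All the resonances in this disc converge to $z_0$ as $\tau\to0$.
\item For each nonzero $z_0\in\Lambda_N\cap\overline I$, the disc $B_\delta(z_0)$ contains at most $n(z_0)$ resonances.
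\item The disc $B_\delta(0)$ contains exactly two resonances, $z_\pm(\tau)=\pm\omega_M+o(\sqrt\tau)$.
\item There is no resonance in
\[
\{z\in\CC:\re z\in\overline I,\ |\im z|\le\delta\}\setminus\bigcup_{z_0\in\Lambda_N\cap\overline I}B_\delta(z_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L$ with $\overline I\subset(-L,L)$. Choose $\delta_I$ smaller than the distance between any two points of the finite set $\Lambda_N\cap U$, and so small that the closed $\delta_I$-neighborhood of $\overline I\cup\{0\}$ lies in $U$. By Lemma \ref{le:det}, we have to locate the zeros of $d_\eta$.

Let $d_0$ be the polynomial in \eqref{eq:lim1}. Its zeros in $U$ are the points $z_0\in\Lambda_N\cap U$. Their order is $n(z_0)$ if $z_0\ne0$, and $2$ if $z_0=0$. The set in (d) is a compact subset of $U$ on which $d_0$ does not vanish, so (d) follows from \eqref{eq:lim1}.

Let $z_0\in(\Lambda_N\cap\overline I)\cup\{0\}$. By \eqref{eq:lim1} and Hurwitz's theorem (Theorem \ref{th:H}), for small $\eta$,
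\begin{equation}\label{eq:count}
\text{the orders of the zeros of $d_\eta$ in $B_\delta(z_0)$ sum to }
\begin{cases}n(z_0),&z_0\ne0,\\2,&z_0=0.\end{cases}
\end{equation}
The same count eventually holds in every smaller disc centered at $z_0$, so all these zeros tend to $z_0$. This proves (a) and (b).

Finally, Hurwitz's theorem applied to \eqref{eq:lim2} gives zeros of $d_\eta$ at $c_1\sqrt\eta\,\big(\pm\sqrt{\mathcal C_\Omega/|\Omega|}+o(1)\big)$. They are distinct because $\mathcal C_\Omega>0$. By \eqref{eq:count}, there are no others in $B_\delta(0)$. This proves (c).
\end{proof}

\begin{remark}
We have made explicit two conventions that are needed in \cite[Theorem 3.1]{LS}. First, the discs at endpoints of $I$ belonging to $\Lambda_N$ must also be removed in (d), as $z_+(\tau)$ shows for a short interval $I=(0,a)$. Second, the exterior must be connected. This is used in \cite{LS} through the well-posedness of the exterior Dirichlet problem, and it is assumed in \cite{ALLSU,MP}. Without it (d) is false, see section \ref{sec:shell}.
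\end{remark}

\section{Asymptotic analysis of the resonances}\label{sec:4}

\subsection{Asymptotics of Fabry-P\'erot resonances}

We first determine the direction of the shifts.

\begin{lemma}\label{le:sign}
Let $z_0\in\Lambda_N\setminus\{0\}$. Every eigenvalue $\lambda$ of $\mathcal M(z_0)$ satisfies $z_0\im\lambda<0$.
\end{lemma}

\begin{proof}
Take a unit row vector $b$ with $b\mathcal M(z_0)=\lambda b$. Put $u:=\sum_{j\in J(z_0)}b_je_j$ and $f:=G(z_0)^{-1}u$. Then $\lambda=\langle E(z_0)u,u\rangle$. Since $\langle A_0(z_0)u,u\rangle$ is real, Lemma \ref{le:G}(a) gives
\[
z_0\im\lambda=z_0\im\langle f,G(z_0)f\rangle\le0 .
\]
Suppose that equality holds. Then $w:=R_{z_0}r^*f$ equals $u$ in $\Omega$ and vanishes outside $\overline\Omega$. In particular, $w\in H^1(\R^3)$. By \eqref{eq:neu}, $-\Delta w=(z_0/c_1)^2w$ weakly in all of $\R^3$. The Fourier transform of $w$ is therefore an $L^2$ function supported on a sphere. Hence $w=0$, which contradicts $u\ne0$.
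\end{proof}

The following theorem contains \cite[Theorem 4.1]{LS}. It also shows that every eigenvalue of $\mathcal M(z_0)$ occurs, and it quantifies the remainder $o(\tau)$.

\begin{theorem}\label{th:FP}
Let $z_0\in\Lambda_N\setminus\{0\}$ and $n:=n(z_0)$. Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $\mathcal M(z_0)$, repeated according to algebraic multiplicity, and let $m_j$ be the algebraic multiplicity of $\lambda_j$. Fix a sufficiently small $\delta>0$. As $\tau\to0$, the resonances of $H_\tau$ in $B_\delta(z_0)$ can be listed, possibly with repetitions, as
\begin{equation}\label{eq:FP}
z^{(j)}(\tau)=z_0+\tau\,\frac{c_1^2}{2z_0}\frac{\rho_1}{\rho_0}\,\lambda_j+O\big(\tau^{1+1/m_j}\big),\qquad j=1,\ldots,n.
\end{equation}
Moreover, there is $C>1$ such that $-C\tau\le\im z^{(j)}(\tau)\le-\tau/C$ for all small $\tau$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:count} with an interval containing $z_0$. By Hurwitz's theorem, the left-hand side of \eqref{eq:lim3} has zeros $\zeta_1(\eta),\ldots,\zeta_n(\eta)$, repeated according to their orders, with $\zeta_j(\eta)\to\lambda_j$. By \eqref{eq:count}, the points $z_0+\eta c_1^2\zeta_j(\eta)/(2z_0)$ are all the zeros of $d_\eta$ in $B_\delta(z_0)$.

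Evaluating \eqref{eq:lim3} at $\zeta_j(\eta)$ gives $\prod_{l=1}^n(\lambda_l-\zeta_j(\eta))=O(\eta)$. The factors with $\lambda_l\ne\lambda_j$ stay away from zero, so $|\zeta_j(\eta)-\lambda_j|^{m_j}=O(\eta)$. This proves \eqref{eq:FP}. The last assertion follows from Lemma \ref{le:sign}.
\end{proof}

\subsection{Asymptotics of Minnaert resonances}

The proof of the main theorem is complete. The same determinant also gives the damping of the Minnaert pair, which \cite[Lemma 2.2]{LS} quotes from \cite{LS24}.

\begin{theorem}\label{th:M}
As $\tau\to0$,
\[
z_\pm(\tau)=\pm\omega_M-i\,\frac{\omega_M^2\,\mathcal C_\Omega}{8\pi c_0}+O(\tau^{3/2}).
\]
\end{theorem}

\begin{proof}
The derivative of $\Phi_z$ at $z=0$ is the constant $i/(4\pi c_0)$. Hence $G'(0)f$ is the constant function $i\langle f,1\rangle/(4\pi c_0)$. Since $(G^{-1})'=-G^{-1}G'G^{-1}$ and $\langle A_0(z)1,1\rangle=O(z^2)$, we obtain
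\begin{equation}\label{eq:E11}
\langle E(z)e_1,e_1\rangle=\frac{\mathcal C_\Omega}{|\Omega|}\Big(1-\frac{i\,\mathcal C_\Omega}{4\pi c_0}z\Big)+O(z^2).
\end{equation}

Let $z=z_\pm(\tau)=O(\sqrt\eta)$. The off-diagonal entries of $S_\eta$ are $O(\eta)$, and every permutation other than the identity moves at least two indices. Thus
\[
0=d_\eta(z)=\prod_{j\le p}S_\eta(z)_{jj}+O(\eta^2).
\]
The factors with $j\ge2$ tend to $\mu_j>0$, so $S_\eta(z)_{11}=O(\eta^2)$. Put $\beta:=\omega_M^2\mathcal C_\Omega/(8\pi c_0)=O(\eta)$. By \eqref{eq:S} and \eqref{eq:E11}, we get $z^2+2i\beta z=\omega_M^2+O(\eta^2)$, and therefore $(z+i\beta)^2=\omega_M^2(1+O(\eta))$. It remains to take square roots, with the signs fixed by Theorem \ref{th:count}(c).
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:A}

\subsection{The theorems of Rellich and Hurwitz}

\begin{theorem}[Rellich's lemma, see {\cite[Chapter 2]{CK}}]\label{th:R}
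Let $\kappa\in\R\setminus\{0\}$, and let $w$ be a smooth solution of $\Delta w+\kappa^2w=0$ in $\{x\in\R^3:|x|>t_0\}$. If $\int_{|x|=t}|w|^2\to0$ as $t\to\infty$, then $w=0$ for $|x|>t_0$.
\end{theorem}

\begin{theorem}[Hurwitz's theorem, see {\cite[Chapter VII]{Con}}]\label{th:H}
Let $F_\eta$ and $F$ be holomorphic near a closed disc $\overline D$, and let $F_\eta\to F$ uniformly on $\overline D$ as $\eta\to0$. Suppose that $F$ has no zero on $\partial D$. Then, for small $\eta$, $F_\eta$ and $F$ have the same number of zeros in $D$, counted with their orders.
\end{theorem}

\subsection{An inclusion with a cavity}\label{sec:shell}

This example is not used in the proofs. It shows that Theorem \ref{th:count}(d) can fail when the exterior is disconnected. Let $\rho_j=k_j=1$ for $j=0,1$, and let $\Omega=\{1<|x|<b\}$ with $b=21/20$.

We first check that $\pi\notin\Lambda_N$ by separating variables. For spherical harmonics of degree $\ell\ge3$, all Neumann eigenvalues are at least $12/b^2>\pi^2$. For $\ell\le2$, the min-max principle shows that the first eigenvalue is at most $6<\pi^2$ and that the second is at least $\pi^2b^{-2}(b-1)^{-2}>\pi^2$.

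Now put $t=|x|$. Let $\phi(t)$ be the radial solution of $(\Delta+z^2)\phi=0$ in $\Omega$ with $\phi(1)=\sin z$ and $\phi'(1)=\tau(z\cos z-\sin z)$. Extend it by $\sin(zt)/t$ for $t<1$ and by $b\phi(b)e^{iz(t-b)}/t$ for $t>b$. The result is an outgoing solution of $(H_\tau-z^2)u=0$ provided that
\[
F_\tau(z):=\phi'(b)-\tau(iz-1/b)\phi(b)=0 .
\]
A point $z\ne0$ admitting a nonzero outgoing solution is a resonance \cite[Theorem 4.9]{DZ}.

As $\tau\to0$, the entire functions $F_\tau$ converge locally uniformly to $\psi_z'(b)\sin z$, where $\psi_z$ is the radial solution with $\psi_z(1)=1$ and $\psi_z'(1)=0$. Since $\pi\notin\Lambda_N$, this limit has a simple zero at $\pi$. By Hurwitz's theorem, a resonance converges to $\pi$. So (d) fails for a small interval around $\pi$, whatever the value of $\delta$.

\end{document}
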